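\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\sat}{\textit{sat}}
\newcommand{\whp}{\textbf{whp}}

\title{Short Proofs of Upper Bounds on the\\ Saturation Number in Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The saturation number $\sat(G,F)$ is the least size of a maximal $F$-free subgraph of $G$. Diskin, Hoshen and Zhukovskii proved that \whp{} $\sat(G(n,p),F)=O(n\ln n)$, whatever the graph $F$ and the constant $p\in(0,1)$.

We give a one-page proof of this theorem. It consists of a union bound, the choice of a maximal set, and an exchange of vertices in one copy of $F$. It needs no induction and no separate treatment of bipartite or disconnected graphs.

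We also give a short proof of their sharp estimate $(1+o(1))n\log_{\frac{1}{1-p}}n$ for complete multipartite graphs with at least three parts. They obtained it for $p\ge\frac12$ and asked about smaller $p$. Our proof covers every constant $p\in(0,1)$.
\end{abstract}

\section{Introduction}
\subsection{Background and main results}
Let $G$ and $F$ be graphs, where $F$ has at least one edge. A spanning subgraph $H$ of $G$ is \textit{$F$-saturated} in $G$ if $H$ is $F$-free, while $H+e$ contains $F$ for each $e\in E(G)\setminus E(H)$. The \textit{saturation number} $\sat(G,F)$ is the least number of edges of such an $H$. The subject goes back to Zykov \cite{Z49} and to Erd\H{o}s, Hajnal and Moon \cite{EHM64}, who determined $\sat(K_n,K_s)$. K\'aszonyi and Tuza \cite{KT86} later proved that $\sat(K_n,F)=O(n)$ for every $F$.

Kor\'andi and Sudakov \cite{KS17} were the first to take the binomial random graph $G(n,p)$ as the host. For constant $p$ and $s\ge3$, they found that \whp{}\footnote{With high probability, meaning with probability $1-o(1)$ as $n\to\infty$.} $\sat(G(n,p),K_s)=(1+o(1))n\log_{\frac1{1-p}}n$. Their lower bound uses only triangles.

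\begin{thm}[Theorem 2.2 in \cite{KS17}]\label{th: lower}
Fix $p\in(0,1)$. \textbf{Whp}, every spanning subgraph of $G(n,p)$ in which the addition of any missing edge of $G(n,p)$ creates a new triangle has at least $(1-o(1))n\log_{\frac1{1-p}}n$ edges.
\end{thm}

The main theorem of Diskin, Hoshen and Zhukovskii \cite[Theorem 1]{DHZ25} is the random counterpart of the K\'aszonyi--Tuza bound. Our main purpose is to give it a simpler proof.

\begin{theorem}[\cite{DHZ25}]\label{th: global}
For every graph $F$ and every constant $p\in(0,1)$, \whp{}
\[
\sat(G(n,p),F)=O(n\ln n).
\]
\end{theorem}

By Theorem \ref{th: lower}, this order of magnitude is attained whenever each edge of $F$ lies in a triangle.

The longest argument in \cite{DHZ25} determines the leading constant for complete multipartite graphs when $p\ge\frac12$ (Theorem 3 there), and the range $p<\frac12$ is left as an open problem. We shorten this proof as well, and remove the restriction on $p$.

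\begin{theorem}\label{th: sharp}
For all integers $\ell\ge3$ and $1\le s_1\le\dots\le s_\ell$, and every constant $p\in(0,1)$, \whp{}
\[
\sat\left(G(n,p),K_{s_1,\dots,s_\ell}\right)=(1+o(1))n\log_{\frac1{1-p}}n.
\]
\end{theorem}

\subsection{Main methods and organisation}
Every $F$-free subgraph of $G$ extends to an $F$-saturated one. It is therefore enough to find an $F$-free subgraph \textit{all} of whose $F$-free extensions are sparse. This approach comes from \cite{KT86}, and is spelled out in this form by Miralaei, Mohammadian, Tayfeh-Rezaie and Zhukovskii \cite[Section 4]{MMTZ23}.

The proof of Theorem \ref{th: global} in \cite{DHZ25} passes to families of forbidden graphs and runs by induction on the chromatic number. Each step joins an independent set of logarithmic size to the rest of the graph. Most of the work lies in the base case, a linear bound for families with a bipartite member \cite[Lemma 3.1]{DHZ25}. There, most vertices are covered by disjoint complete bipartite graphs, whose small sides have one vertex fewer than the smallest colour class of a forbidden bipartite graph. The remaining edges are then handled in several rounds. Disconnected graphs require extra care: for $F=2K_2$ this recipe gives a star forest, which already contains $F$. For a single bipartite $F$, a version which takes the components into account is given in \cite{MMTZ23}.

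We keep the independent sets and the complete bipartite graphs of \cite{DHZ25}, but we never work out how large the small sides should be. We offer each large side $|V(F)|$ candidates for its small side, and accept a \textit{maximal} set of candidates that does not create $F$. Some candidate is rejected, so there is a copy of $F$ that it would have created. Any vertex outside this copy with $|V(F)|$ neighbours in the large side could replace the rejected candidate. Hence no $F$-free extension has such a vertex, and the theorem follows by summing degrees. The only information used about $F$ is its order and its chromatic number.

For Theorem \ref{th: sharp}, we follow \cite{DHZ25} in starting from the construction of Kor\'andi and Sudakov \cite{KS17}: our vertex partition and our first moment count of exceptional pairs are taken from \cite{KS17}. The difficult step in \cite{DHZ25} is to add an almost regular graph in which adjacent vertices have nearly the same neighbours in a set of logarithmic size. This uses a covering by Hamming balls, a coupling and repeated matchings, and it is where $p\ge\frac12$ is needed. We omit that graph altogether. In its place, a count in the style of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST54} bounds the degrees in an arbitrary $F$-free extension.

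Section \ref{s: lemmas} contains three standard lemmas, with proofs. In Section \ref{s: global} we prove Theorem \ref{th: global}, using only the first of them. In Section \ref{s: sharp} we prove Theorem \ref{th: sharp}, and in Section \ref{s: discussion} we comment on what remains open.

\section{Preliminary lemmas}\label{s: lemmas}
Throughout, $G\sim G(n,p)$ has vertex set $V$, and $n$ is large. For a graph $H$, we write $d_H(v|W)$ for the number of neighbours of $v$ in $W$, and $d_H(v,x|W)$ for the number of common neighbours of $v$ and $x$ in $W$. A set $U$ is \textit{complete} to a disjoint set $X$ if all pairs between them are edges of $G$.

\begin{lemma}\label{l: blocks}
Fix integers $k\ge1$ and $r\ge0$, and let $m=\lceil(k+1)p^{-k^2}\ln n\rceil$. Let $A_0,\dots,A_r\subseteq V$ be fixed disjoint sets, each partitioned into $m$ blocks of size $k$. Then \whp{} the following holds.
\begin{enumerate}
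\item[$(P)$] For every $j$ and every $X\subseteq V\setminus A_j$ with $|X|\le k$, some block of $A_j$ is complete to $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to consider $|X|=k$. The blocks of $A_j$ are complete to $X$ independently, each with probability $p^{k^2}$. So $(P)$ fails with probability at most $(r+1)n^k(1-p^{k^2})^m\le(r+1)/n$.
\end{proof}

The rest of this section is needed only for Theorem \ref{th: sharp}. Set $L\coloneqq\log_{\frac1{1-p}}n$. We use the Chernoff bound \cite[Theorem 2.1]{JLR00}: a binomial variable $Y$ with mean $\mu$ satisfies
\begin{equation}\label{eq: chernoff}
\mathbb P\left(Y\le(1-\beta)\mu\right)\le e^{-\beta^2\mu/2}\qquad\text{for }0\le\beta\le1.
\end{equation}
Close to zero we need a better estimate (compare \cite[Claim 2.1]{KS17}).

\begin{lemma}\label{l: tail}
For every $\epsilon>0$ there is $\gamma=\gamma(\epsilon,p)>0$ such that, if $Y\sim Bin(M,p)$ and $M\ge(1+2\epsilon)L$, then $\mathbb P(Y\le\gamma L)\le1/n$.
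\end{lemma}
\begin{proof}
Take $z\in(0,1)$ so small that $(1-p+pz)^{1+2\epsilon}\le(1-p)^{1+\epsilon}$, and define $\gamma$ by $z^\gamma=(1-p)^\epsilon$. Markov's inequality for $z^Y$ gives
$\mathbb P(Y\le\gamma L)\le z^{-\gamma L}(1-p+pz)^M\le n^{\epsilon}n^{-1-\epsilon}$.
\end{proof}

The last lemma is classical. It places cliques on the edges of an Erd\H{o}s--Hajnal hypergraph of large girth \cite{EH66}, as in the work of Ne\v{s}et\v{r}il and R\"odl \cite{NR76} (see also \cite{DHKZ22}).

\begin{lemma}\label{l: girth}
For all integers $d,k\ge2$ and every $\eta\in(0,1)$, there is a graph $\Gamma$ such that every set of at least $\eta|V(\Gamma)|$ vertices contains a $K_d$, and no $2$-connected subgraph of $\Gamma$ has order in $[d+1,k]$.
\end{lemma}
\begin{proof}
Let $M$ be large, and make each $d$-subset of $[M]$ a hyperedge independently with probability $q=M^{1-d}\ln M$. For $j\ge2$, the expected number of $2j$-cycles in the vertex--hyperedge incidence graph is at most $M^j(M^{d-2}q)^j=\ln^jM$. The probability that some set of $\lceil\eta M/2\rceil$ vertices contains no hyperedge is at most $2^Me^{-\Omega(M\ln M)}=o(1)$. Thus some outcome has no such set, and has at most $M/2$ incidence cycles of length at most $2k$. From each of these cycles delete an element of $[M]$, together with the hyperedges containing it. At least $M/2$ vertices remain. Obtain $\Gamma$ by replacing each remaining hyperedge with a clique. The first property follows.

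Each edge of $\Gamma$ lies in a unique hyperedge. Suppose that consecutive edges $xy,yz$ of a cycle of length at most $k$ in $\Gamma$ lie in different hyperedges $e,f$. The rest of the cycle gives a walk of length at most $2k-2$ from $e$ to $f$ in the incidence graph, avoiding $y$. This yields an incidence cycle of length at most $2k$, which is impossible. So each cycle of length at most $k$ lies in one hyperedge. Any two edges of a $2$-connected graph lie on a common cycle, so a $2$-connected subgraph of order at most $k$ also lies in one hyperedge, and has at most $d$ vertices.
\end{proof}

\section{Global bounds}\label{s: global}
\begin{proof}[Proof of Theorem \ref{th: global}]
Set $k\coloneqq|V(F)|$ and $r\coloneqq\chi(F)-2\ge0$. Take $m$ and $A_0,\dots,A_r$ as in Lemma \ref{l: blocks}, and assume that $(P)$ holds. Let $U_1,\dots,U_m$ be the blocks of $A_0$, and let $B\coloneqq V\setminus(A_0\cup\dots\cup A_r)$. Put $x\in B$ into $B_i$ if $U_i$ is the first of these blocks that is complete to $\{x\}$. By $(P)$, the sets $B_1,\dots,B_m$ partition $B$.

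For $S\subseteq A_0$, let $T(S)$ be the graph on $V$ whose edges are
\begin{enumerate}[(i)]
\item all pairs between $A_j$ and $V\setminus A_j$, for $1\le j\le r$, whether or not they are edges of $G$; and
\item all pairs between $S\cap U_i$ and $B_i$, for $1\le i\le m$.
\end{enumerate}
The graph $T(\varnothing)$ is $(r+1)$-partite, and hence $F$-free. Fix an inclusion-maximal $S\subseteq A_0$ for which $T(S)$ is $F$-free, and extend $T(S)\cap G$ to an $F$-saturated subgraph $H$ of $G$. Note that $H$ contains every edge of $G$ of type (i), and every pair of type (ii).

\begin{claim}\label{c: exchange}
For every $i\in[m]$ there is a set $Z_i$ of at most $k$ vertices such that $d_H(v|B_i)<k$ for all $v\in(A_0\cup B)\setminus Z_i$.
\end{claim}
\begin{proof}
We may assume that $|B_i|\ge k$. Then there is a vertex $u\in U_i\setminus S$. Indeed, otherwise $A_1,\dots,A_r,U_i,B_i$ would span in $T(S)$ a complete $\chi(F)$-partite graph with parts of size at least $k$. By the maximality of $S$, the graph $T(S\cup\{u\})$ contains a copy $F'$ of $F$, and $u\in V(F')$. Set $Z_i\coloneqq V(F')$.

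Suppose that $v\in(A_0\cup B)\setminus Z_i$ has $d_H(v|B_i)\ge k$. We construct an embedding $\phi$ of $F'$ into $H$, which is a contradiction.

Let $\phi$ send $u$ to $v$, send $Z_i\cap B_i$ injectively to $H$-neighbours of $v$ in $B_i$, and fix all other vertices of $Z_i\cap(A_0\cup B)$. This map is injective, since $v\notin Z_i$. An edge of $F'$ inside $A_0\cup B$ has the form $ax$, with $a\in(S\cup\{u\})\cap U_h$ and $x\in B_h$ for some $h$. If $a=u$, then $h=i$ and $v\phi(x)\in E(H)$ by the choice of $\phi(x)$. If $a\in S$, then $a\phi(x)\in E(H)$ because $\phi(x)\in B_h$, so that this pair is of type (ii).

Next, for $j=1,\dots,r$ in turn, use $(P)$ to find a block of $A_j$ that is complete to the image of $\phi$ so far, and send $Z_i\cap A_j$ injectively into this block. The set $Z_i\cap A_j$ is independent in $F'$, and $H$ contains all edges of $G$ leaving $A_j$. Hence $\phi$ remains an embedding. After step $r$ it is defined on all of $F'$.
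\end{proof}

By Claim \ref{c: exchange},
\[
2e(H[B])=\sum_{i=1}^m\sum_{v\in B}d_H(v|B_i)\le\sum_{i=1}^m\left(kn+k|B_i|\right)\le2kmn.
\]
Only $(r+1)km$ vertices lie outside $B$, so $e(H)\le(r+2)kmn=O(n\ln n)$.
\end{proof}

\begin{remark}\label{r: families}
The proof applies unchanged to a finite family of forbidden graphs, with $k$ the largest order and $r+2$ the smallest chromatic number of a member. When $r=0$, it also gives the bound $O(n)$ of \cite{DHZ25}. Indeed, each edge of $H$ not inside $A_0$ joins some $B_i$ to $A_0\cup B_i\cup\dots\cup B_m$. So Claim \ref{c: exchange} yields
\[
e(H)\le|A_0|^2+k\sum_{i=1}^m\Big(|B_i|+|A_0|+\sum_{h\ge i}|B_h|\Big)\le O(\ln^2n)+kn+k\sum_{h=1}^mh|B_h|.
\]
The last sum is stochastically dominated by a sum of $n$ independent geometric variables of mean $p^{-k}$, and is therefore \whp{} $O(n)$.
\end{remark}

\section{Sharp bounds}\label{s: sharp}
In this section $F=K_{s_1,\dots,s_\ell}$ with $\ell\ge3$, and $k=|V(F)|$. Every edge of $F$ lies in a triangle, so Theorem \ref{th: lower} gives the lower bound in Theorem \ref{th: sharp}.

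Here is an outline of the upper bound. We tile a few small sets $W$ with copies of a fixed graph $\Gamma$, and join each $W$ to an independent set. We do this so that the result is $F$-free, and so that all but $o(n\ln n)$ of the pairs that might still be added have many common neighbours in some $W$. The next lemma shows that an $F$-free extension uses only $O(n)$ pairs of this kind. We prove it after deducing the theorem. A \textit{$\Gamma$-factor} on $W$ is a union of vertex-disjoint copies of $\Gamma$ whose vertex set is $W$.

\begin{lemma}\label{l: key}
For every $\delta\in(0,1)$ there are a graph $\Gamma$ and an integer $t$ such that the following hold for every graph $H$ and every non-empty $W\subseteq V(H)$.
\begin{enumerate}[(a)]
\item If $H[W]$ is a $\Gamma$-factor on $W$ and $V(H)\setminus W$ is independent, then $H$ is $F$-free.
\item If $H$ is $F$-free and contains a $\Gamma$-factor on $W$, then every $v\notin W$ has fewer than $t$ neighbours $x\notin W$ with $d_H(v,x|W)\ge\delta|W|$.
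\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{th: sharp}}
Fix $\epsilon>0$, take $\gamma$ from Lemma \ref{l: tail}, and set $\delta\coloneqq\min\{p^2/2,\ \gamma p/(1+4\epsilon)\}$. Take $\Gamma$ and $t$ from Lemma \ref{l: key}, with $V(\Gamma)=[N]$. None of these depends on $n$.

Fix $\lfloor n/N\rfloor$ disjoint $N$-subsets of $V$, and expose only the pairs inside each of them. \textbf{Whp} $\Omega(n)$ of these subsets are cliques, and we condition on such an outcome. Choose disjoint sets $A_1,A_2,A_3^1,\dots,A_3^N$, each a union of these cliques, with the following sizes rounded up to multiples of $N$:
\[
|A_1|=\frac{(1+3\epsilon)L}{p},\qquad|A_2|=\frac{8\ln n}{p^2},\qquad|A_3^j|=\sqrt{\ln n}.
\]
All pairs leaving any one of these sets are still unexposed. Placing a copy of $\Gamma$ on each clique gives a $\Gamma$-factor on each set. Let $A_2^j$ consist of the vertices of $A_2$ that play the role of $j\in V(\Gamma)$. Set $A_3\coloneqq\bigcup_jA_3^j$, and
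\[
B\coloneqq V\setminus(A_1\cup A_2\cup A_3),\qquad B_1\coloneqq\{v\in B\colon d_G(v|A_1)\ge(1+2\epsilon)L\},\qquad B_2\coloneqq B\setminus B_1.
\]
By \eqref{eq: chernoff}, $\mathbb E|B_2|=o(n)$, so \whp{} $|B_2|=o(n)$.

The \textit{piece} $(W,X)$ is the graph formed by the $\Gamma$-factor on $W$ and all edges of $G$ between $W$ and $X$. Let $H_0$ be the union of the $N+2$ edge-disjoint pieces
\[
(A_1,B),\qquad(A_2,B_2),\qquad(A_3^j,\,B_1\cup A_2^j)\quad\text{for }j\in[N].
\]

\begin{claim}\label{c: free}
$H_0$ is $F$-free.
\end{claim}
\begin{proof}
We first show that each triangle of $H_0$ lies in one piece. Arrange $A_1,B_2,A_2,A_3,B_1$ in a cycle of length five. Every edge of $H_0$ lies inside one of these sets or joins two consecutive ones. Hence every triangle has an edge inside $A_1$, $A_2$ or some $A_3^j$. All edges meeting $A_1$ belong to one piece, and the same holds for each $A_3^j$. The ends of an edge inside $A_2$ lie in different sets $A_2^j$, and so have no common neighbour in $A_3$. A triangle on such an edge therefore lies in $(A_2,B_2)$.

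Now suppose that $F\subseteq H_0$, and let $xy,xz$ be edges of $F$. Either $xyz$ is a triangle of $F$, or $y$ and $z$ share a part, and then $xyw$ and $xzw$ are triangles for any $w$ in a third part. In both cases $xy$ and $xz$ belong to the same piece. As $F$ is connected, it lies in one piece, contrary to Lemma \ref{l: key}(a).
\end{proof}

Consider the pairs $\{v,x\}$ that lie inside $B$ or between $A_2$ and $B_1$. Call such a pair \textit{heavy} if some piece $(W,X)$ has $v,x\in X$ and $d_G(v,x|W)\ge\delta|W|$, and \textit{light} otherwise.

\begin{claim}\label{c: light}
\textbf{Whp} there are $o(n\ln n)$ light pairs.
\end{claim}
\begin{proof}
Fix distinct $v,x\in B$. If they form a light pair, then one of the following events occurs.
\begin{itemize}
\item $v\in B_1$ and $d_G(v,x|A_1)<\delta|A_1|\le\gamma L$. Given the edges from $v$ to $A_1$, this codegree has distribution $Bin(d_G(v|A_1),p)$. By Lemma \ref{l: tail}, the event has probability at most $1/n$.
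\item The same event with $v$ and $x$ interchanged.
\item $v,x\in B_2$ and $d_G(v,x|A_2)<p^2|A_2|/2$. By \eqref{eq: chernoff}, this has probability at most $e^{-p^2|A_2|/8}\le1/n$.
\end{itemize}
Thus the expected number of light pairs inside $B$ is $O(n)$.

If $v\in A_2^j$ and $x\in B$ form a light pair, then $d_G(v,x|A_3^j)<p^2|A_3^j|/2$. By \eqref{eq: chernoff}, this has probability $e^{-\Omega(\sqrt{\ln n})}$, and there are $O(n\ln n)$ choices of $v$ and $x$. So the expected number of light pairs is $o(n\ln n)$ in total, and Markov's inequality proves the claim.
\end{proof}

By Claim \ref{c: free}, we may extend $H_0$ to an $F$-saturated subgraph $H$ of $G$. Applying Lemma \ref{l: key}(b) to $H$ and the set $W$ of each piece shows that at most $(N+2)tn$ edges of $H$ are heavy. By Claim \ref{c: light}, \whp{} $o(n\ln n)$ are light. Every other edge of $H$ meets $A_3$, lies inside $A_1\cup A_2$, joins $A_2$ to $B_2$, or joins $A_1$ to $B$. The first three kinds contribute at most
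\[
|A_3|n+|A_1\cup A_2|^2+|A_2||B_2|,
\]
which is \whp{} $o(n\ln n)$. The number of edges of $G$ between $A_1$ and $B$ has distribution $Bin(|A_1||B|,p)$, and so is \whp{} $(1+3\epsilon+o(1))nL$. Altogether, \whp{} $e(H)\le(1+4\epsilon)nL$. Since $\epsilon>0$ was arbitrary, Theorem \ref{th: sharp} follows.\qed

\subsection{Proof of Lemma \ref{l: key}}
Set $t\coloneqq\lceil2k/\delta\rceil$ and $\eta\coloneqq\delta2^{-t-1}$. We first choose $\Gamma$ so that (a) holds, together with the following property.
\begin{enumerate}
\item[$(Q)$] If $Y\subseteq V(\Gamma)$ and $|Y|\ge\eta|V(\Gamma)|$, then joining every vertex of $\Gamma[Y]$ to every vertex of a disjoint star $K_{1,k}$ creates a copy of $F$.
\end{enumerate}
If $F=K_{1,s_2,s_3}$, let $\Gamma$ be edgeless on $\lceil k/\eta\rceil$ vertices. The graph in (a) is then bipartite, and the graph in $(Q)$ contains $K_{1,k,k}$.

Otherwise $\ell\ge4$ or $s_1\ge2$. Let $d\coloneqq k-s_\ell-1\ge2$, and take $\Gamma$ from Lemma \ref{l: girth}. For every independent set $I$ of $F$, the complete multipartite graph $F\setminus I$ has at least three parts, or two parts of size at least two, and so is $2$-connected. Its order lies in $[d+1,k]$. Hence no $\Gamma$-factor contains $F\setminus I$, which proves (a). For $(Q)$, place the largest part of $F$ on leaves of the star, and the other $d+1$ vertices on its centre and on a $K_d$ in $\Gamma[Y]$.

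It remains to prove (b). Suppose that $v\notin W$ has distinct neighbours $x_1,\dots,x_t\notin W$ such that each of the sets $Y_i\coloneqq N_H(v)\cap N_H(x_i)\cap W$ has size at least $\delta|W|$. Vertices lying in fewer than $k$ of these sets contribute at most $k|W|\le t\delta|W|/2$ to the sum $\sum_i|Y_i|\ge t\delta|W|$. So at least $\delta|W|/2$ vertices lie in $k$ or more of the sets. As $\binom tk\le2^t$, some $k$ of the sets have at least $\eta|W|$ vertices in common. By averaging, their intersection contains at least an $\eta$-fraction of some copy of $\Gamma$ in the factor. The vertex $v$ and the corresponding $k$ vertices $x_i$ form a star which is completely joined in $H$ to this intersection. By $(Q)$, $H$ contains $F$, a contradiction.\qed

\section{Discussion and open problems}\label{s: discussion}
The proof of Theorem \ref{th: global} uses randomness only to obtain $(P)$. It shows that $\sat(G,F)\le\chi(F)kmn$ for \textit{every} $n$-vertex graph $G$ with $\chi(F)-1$ disjoint sets, each made of $m$ blocks of size $k=|V(F)|$, that satisfy $(P)$. We have not tried to optimise the constant.

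Diskin, Hoshen and Zhukovskii also treat two special classes of graphs \cite[Theorems 2 and 4]{DHZ25}. We have not revisited these, apart from their bipartite and complete multipartite members. Nor do we settle their conjecture that \whp{} $\sat(G(n,p),F)=O(n)$ whenever some edge of $F$ lies in no triangle. For non-bipartite $F$, the edges of type (i) in Section \ref{s: global} are already too many.

They further ask whether the asymptotics of Theorem \ref{th: sharp} hold whenever every edge of $F$ lies in a triangle. Our proof, with the independence number of $F$ in place of $s_\ell$, gives a positive answer under two conditions: deleting any independent set from $F$ leaves a $2$-connected graph, and any two edges of $F$ are linked by a sequence of triangles in which consecutive triangles share an edge. The first is used in Lemma \ref{l: key} and the second in Claim \ref{c: free}. It would be interesting to know whether a maximal choice, as in Section \ref{s: global}, can replace these conditions.

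\end{document}
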